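\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Berry--Esseen bounds and exact rates for high-frequency statistics of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
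We prove Berry--Esseen and Wasserstein bounds for the mixed Gaussian approximation of weighted high-frequency statistics of an arbitrary multidimensional L\'evy process. They are at least as fast as the rates previously known for test functions with five bounded derivatives, and they require no tail condition. We also identify the leading term of the error, which shows that the rates obtained for stable processes are optimal. The proofs combine exchangeable pairs with a Stein equation whose mean and variance are random.
\end{abstract}

\section{Introduction}

This paper is about the speed at which high-frequency statistics of L\'evy processes approach their mixed Gaussian limits. Let $X$ be a L\'evy process in $\R^d$ with natural filtration $(\mathcal F_s)_{s\ge0}$, and fix $t>0$ and an integer $m\geq0$. Given constants $a_n$ and a measurable function $g:\R^d\times\R^{d(m+1)}\to\R$, we study
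\begin{equation}\label{eq:Z}
Z_n:=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}\Big(g(X_{\frac{i-1}n},\I_i)-\E\big[g(X_{\frac{i-1}n},\I_i)\,\big|\,\mathcal F_{\frac{i-1}n}\big]\Big),
\end{equation}
where $\I_i:=a_n(\xi_i,\dots,\xi_{i+m})$ and $\xi_l:=X_{l/n}-X_{(l-1)/n}$. Weighted multipower variations, empirical characteristic functions and empirical distribution functions have this form. For the qualitative limit theory of such statistics we refer to Jacod \cite{J97} and Jacod and Protter \cite{JP}.

Rates of convergence towards Gaussian mixtures are less well understood. Nourdin, Nualart and Peccati \cite{NNP} obtained general bounds on the Wiener space, and Herry \cite{Her} on the Poisson space. For continuous semimartingales, Yoshida \cite{Y13} and Podolskij and Yoshida \cite{PY} derived Edgeworth expansions by Malliavin calculus. The closest work to ours, and the best result on \eqref{eq:Z} known to us, is due to Amorino, Jaramillo and Podolskij \cite{AJP}. They take $g$ smooth and bounded, with two bounded derivatives in its first variable, and $X$ with i.i.d.\ components satisfying
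\begin{equation}\label{eq:tail}
\P(|X_s|\geq y)\leq\kappa s y^{-\alpha},\qquad s,y>0,
\end{equation}
for some $\alpha\in(0,2]$. They measure the error in the metric $d_5$, generated by the test functions $\psi$ with $\|\psi^{(l)}\|_\infty\le1$ for $0\le l\le5$. Apart from the error $\beta_n$ in the asymptotic variance, their rate for $\alpha<2$ is
\begin{equation}\label{eq:rate}
s_n(\alpha):=\begin{cases}n^{-1/2},&0<\alpha<1,\\ n^{-1/2}\log n,&\alpha=1,\\ n^{1/2-1/\alpha},&1<\alpha<2.\end{cases}
\end{equation}
Under an orthogonality condition on $g$ they obtain $n^{-1/2}$ for $1<\alpha<2$. Under the same condition they obtain $n^{-1/2}(\log n)^{3/2}$ for $\alpha=2$, and remove the logarithm under a further tail assumption. The usual smoothing argument turns a rate $r_n$ for $d_5$ into the rate $r_n^{1/6}$ for distribution functions, hence into $n^{-1/12}$ at best.

We strengthen this theorem in four ways.
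\begin{enumerate}
\item Under a negative moment condition on the limiting variance, the rates hold without any loss in the Kolmogorov and Wasserstein distances. Without that condition they hold for test functions with three bounded derivatives. All bounds extend to stable convergence.
\item The L\'evy process is arbitrary, and $g$ need only be measurable in the increments. The factor $(\log n)^{3/2}$ disappears, as does the factor $\log n$ for even $g$ and symmetric $X$.
\item For Brownian motion and non-orthogonal $g$, a case in which \cite{AJP} gives no vanishing bound, we prove the rate $n^{-1/2}$ towards the correct, conditionally biased limit.
\item We compute the first-order term of the distribution function of $Z_n$. It follows that none of the rates \eqref{eq:rate} can be improved, even for $d_5$.
\end{enumerate}

Two ideas in the proof come from earlier work. From \cite{AJP} we take the Stein equation with a random variance, together with the resampling of a block of increments; resampling as a tool for normal approximation is also the basis of Chatterjee's method \cite{Cha}. From Shao and Zhang \cite{SZ} and Zhang \cite[Theorem 4.1]{Zh} we take the use of an antisymmetric function of an exchangeable pair, and of a symmetric majorant of it, to handle indicator test functions. Those two papers concern limits without random parameters. What we add is a second use of exchangeability, which separates the non-smooth variable from the random parameters, and $L^p$ expansions of the resulting covariance terms, valid for every L\'evy process.

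Section \ref{sec:setting} describes the setting and the case of stable processes. The general results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:tech} contains the proofs of two technical lemmas.

\subsection*{Notation}
Constants $C$ may change from line to line and never depend on $n$, on summation indices or on the test function. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\P)$. For a function $F$ on a Euclidean space we set
\[
\|F\|_{0,1}:=\|F\|_\infty+\mathrm{Lip}(F),\qquad \|F\|_{1,1}:=\|F\|_\infty+\|\nabla F\|_{0,1},
\]
and $C_b^{1,1}$ is the space where the latter norm is finite. For random variables, $\eta_n=\cO(\eps_n)$ means that $\|\eta_n\|_p\le C_p\eps_n$ for every $p<\infty$. The variable $N$ is standard normal and the process $W$ is a standard Brownian motion; both are independent of everything else. Finally, $\varphi_v$ is the density of $\sqrt vN$ and $\Phi$ is the distribution function of $N$.

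\section{The setting and overview}\label{sec:setting}

Let $X^c$ be the centred Brownian motion in the L\'evy--It\^o decomposition of $X$, and let $\Sigma$ be the covariance matrix of $X_1^c$. We put
\[
S_l:=X_{l/n},\qquad \xi_l^c:=X^c_{l/n}-X^c_{(l-1)/n},\qquad
\omega_l:=1\wedge\sup_{0\le s\le1/n}|X_{(l-1)/n+s}-S_{l-1}|.
\]
We use three classes of test functions:
\begin{gather*}
\cH_0:=\{\one_{(-\infty,z]}:z\in\R\},\qquad \cH_1:=\{\psi:\mathrm{Lip}(\psi)\le1\},\\
\cH_3:=\{\psi\in C^3(\R):\|\psi^{(l)}\|_\infty\le1\text{ for }l=1,2,3\}.
\end{gather*}
Set $d_\nu(Z,Y):=\sup_{\psi\in\cH_\nu}|\E\psi(Z)-\E\psi(Y)|$. Thus $d_0$ is the Kolmogorov distance, $d_1$ is the Wasserstein distance, and $d_5\le d_3\le d_1$. The variance of the limit is described by
\[
\fg_n(x):=\sum_{l=1}^{2m+1}\mathrm{Cov}\big(g(x,\I_{m+1}),g(x,\I_l)\big),\qquad \fg:=\lim_n\fg_n,\qquad \beta_n:=\|\fg_n-\fg\|_\infty.
\]
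As in \cite{AJP}, we assume that the pointwise limit $\fg$ exists. Being the long-run variance of a stationary sequence, $\fg_n(x)$ is nonnegative.

\medskip
\noindent\textbf{A representative statement}\\
For a symmetric $\alpha$-stable process and $a_n=n^{1/\alpha}$, the law of $\I_1$ does not depend on $n$, so that $\beta_n=0$. Our results then take the following form.

\begin{theo}\label{th:stable}
Let $\nu\in\{0,1,3\}$ and $n\ge2$.
\begin{enumerate}
\item Let $X$ be symmetric $\alpha$-stable with $\alpha\in(0,2)$, and let $a_n=n^{1/\alpha}$. If $\sup_y\|g(\cdot,y)\|_{1,1}<\infty$ and $\inf\fg>0$, then
\[
d_\nu\Big(Z_n,\int_0^t\sqrt{\fg(X_s)}\,dW_s\Big)\le Cs_n(\alpha).
\]
If moreover $g(x,-y)=g(x,y)$, the bound is $Cn^{-1/2}$ for every $\alpha$.
\item Let $X$ be a standard Brownian motion, let $a_n=\sqrt n$, and let $\|g(\cdot,y)\|_{1,1}$ grow at most polynomially in $y$. Put $\theta(x):=\sqrt n\,\E[g(x,\I_1)S_{m+1}]$, which does not depend on $n$. If $\fg(0)>|\theta(0)|^2$, then
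\[
d_\nu\Big(Z_n,\int_0^t\theta(X_s)\cdot dX_s+\int_0^t\sqrt{\fg(X_s)-|\theta(X_s)|^2}\,dW_s\Big)\le Cn^{-1/2}.
\]
\item All these rates are optimal. For each of them there is a function $g$ satisfying the assumptions, with $d=1$ and $m=0$, for which $d_0$, $d_1$, $d_3$ and $d_5$ are bounded below by a positive multiple of the rate for all large $n$.
\end{enumerate}
\end{theo}

The limit in part 2 is the classical one for functions that are not even, see \cite{J97,KP}. We now list the assumptions of the general results. None is imposed on $X$.

\medskip
\noindent\textbf{Conditions on $g$}\\
\textit{Hypothesis} $\mathbf G$. There is a measurable function $G$ such that $\|g(\cdot,y)\|_{1,1}\le G(y)$ for all $y$, and
\[
\sup_n\max_{1\le l\le m+1}\E\big[G(\I_1)^p(1+n\omega_l^2)\big]<\infty\qquad\text{for all }p\geq 1.
\]
Every L\'evy process satisfies $\E\omega_1^2\le C/n$, by Lemma \ref{lem:mom} below. Hence a constant $G$ is always allowed, and this covers the functions considered in \cite{AJP}. For Brownian motion with $a_n=\sqrt n$, every $G$ of polynomial growth is allowed. Under $\mathbf G$ the sequence $\fg_n$ is bounded in $C_b^{1,1}$, so $\fg\in C^{1,1}_b$ by the Arzel\`a--Ascoli theorem.

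\medskip
\noindent\textbf{An optional centring}\\
Fix $\theta\in C_b^{1,1}(\R^d;\R^d)$ such that $\fv:=\fg-\theta^\top\Sigma\theta\ge0$. The choice $\theta=0$ is always possible and gives the limit studied in \cite{AJP}. Define
\[
B:=\int_0^t\theta(X_s)\cdot dX_s^c,\qquad V:=\int_0^t\fv(X_s)\,ds,\qquad Y:=B+\int_0^t\sqrt{\fv(X_s)}\,dW_s .
\]
Given $X$, the variable $Y$ is Gaussian with mean $B$ and variance $V$. With $\tau(y):=y\one_{\{|y|\le1\}}$, the correlation between the summands and the increments is measured by
\begin{gather*}
b_n(x):=\sqrt n\sum_{l=1}^{m+1}\mathrm{Cov}\big(g(x,\I_1),\tau(\xi_l)\big),\qquad
b_n^c(x):=\sqrt n\sum_{l=1}^{m+1}\mathrm{Cov}\big(g(x,\I_1),\xi_l^c\big),\\
\rho_n:=\|b_n-\Sigma\theta\|_\infty+\|\theta\cdot(b_n^c-\Sigma\theta)\|_\infty .
\end{gather*}
For $\theta=0$ this is simply $\rho_n=\|b_n\|_\infty$.

\section{Main results}\label{sec:main}

We first give the upper bounds and then the exact asymptotics.

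\medskip
\noindent\textbf{Upper bounds}

\begin{theo}\label{th:main}
Let $X$ be any L\'evy process, assume $\mathbf G$, and let $\nu\in\{0,1,3\}$. If $\nu=0$, assume that $\E V^{-q}<\infty$ for some $q>2$. If $\nu=1$, assume this for some $q>1$. Then
\[
d_\nu(Z_n,Y)\le Cr_n,\qquad r_n:=n^{-1/2}+\beta_n+\rho_n .
\]
More generally, if $U=u(X_{t_1},\dots,X_{t_M})$ with $u\in C_b^{1,1}$ and $t_1,\dots,t_M\geq0$, then
\begin{equation}\label{eq:main}
\sup_{\psi\in\cH_\nu}\big|\E[U\psi(Z_n)]-\E[U\psi(Y)]\big|\le Cr_n .
\end{equation}
\end{theo}

The variables $U$ are dense in $L^1(\sigma(X))$. Therefore $Z_n$ converges $\sigma(X)$-stably to $Y$ whenever $r_n\to0$. Since $d_5\le d_3$, the next corollary contains every case of the quantitative theorem of \cite{AJP}, with no assumption on $V$.

\begin{cor}\label{cor}
In Theorem \ref{th:main}, let $G$ be constant, $\theta=0$ and $n\ge2$.
\begin{enumerate}
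\item If \eqref{eq:tail} holds with $\alpha\in(0,2)$, then $r_n\le C(s_n(\alpha)+\beta_n)$.
\item If $\E|X_1|<\infty$ and $\mathrm{Cov}(g(x,\I_1),S_{m+1})=0$ for all $x$ and $n$, then $r_n\le C(n^{-1/2}+\beta_n)$.
\item If $X$ is symmetric and $g(x,-y)=g(x,y)$, then $r_n=n^{-1/2}+\beta_n$.
\end{enumerate}
\end{cor}

\begin{proof}
In case 1 we have
\[
\rho_n\le C\sqrt n\,\E[1\wedge|\xi_1|]\le C\sqrt n\int_0^1\big(1\wedge \kappa n^{-1}y^{-\alpha}\big)dy\le Cs_n(\alpha).
\]
In case 2 we have $\rho_n\le C\sqrt n\,\E[|\xi_1|\one_{\{|\xi_1|>1\}}]$. Write $\xi_1=\eta+\tilde\eta$, where $\tilde\eta$ is the sum of the jumps of norm larger than one. Then $|\xi_1|\one_{\{|\xi_1|>1\}}\le4|\eta|^2+2|\tilde\eta|$, and the right-hand side has expectation at most $C/n$. In case 3, $b_n=0$.
\end{proof}

The assumption in case 2 is the orthogonality condition of \cite{AJP}, with \eqref{eq:tail} for $\alpha>1$ replaced by the existence of a first moment.

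\begin{rem}\label{rem:V}
All negative moments of $V$ are finite if $\inf\fv>0$. The same holds if $X$ is continuous and $\fv(0)>0$. Indeed, in that case $V\ge c\,(t\wedge\vartheta)$ for some $c>0$, where $\vartheta$ is the exit time of a small ball, and $\P(\vartheta\le s)\le Ce^{-c/s}$. The moment conditions fail for a stable process with $\alpha<2$ and a compactly supported $\fv$; there Theorem \ref{th:main} applies only with $\nu=3$. We do not claim that the thresholds for $q$ are optimal.
\end{rem}

\noindent\textbf{Exact asymptotics}\\
When $\rho_n$ dominates the other terms of $r_n$, it produces a random skewness which can be computed.

\begin{theo}\label{th:exact}
Assume $\mathbf G$, let $\theta=0$, and suppose that $\E V^{-q}<\infty$ for some $q>2$. Let $\eps_n\to0$ be positive numbers such that $n^{-1/2}+\beta_n=o(\eps_n)$ and $b_n/\eps_n$ converges uniformly to a function $b$. Define
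\[
\Gamma:=\int_0^t\Big(\int_0^sb(X_r)\,dr\Big)\cdot\nabla\fg(X_s)\,ds,\qquad \Psi(z):=-\frac12\,\E\big[\Gamma\varphi_V''(z)\big].
\]
Then
\begin{equation}\label{eq:edge}
\sup_{z\in\R}\big|\P(Z_n\le z)-\P(Y\le z)-\eps_n\Psi(z)\big|=o(\eps_n).
\end{equation}
In particular, $d_0(Z_n,Y)/\eps_n\to\|\Psi\|_\infty$. If $\Psi\not\equiv0$, then also $\liminf_n d_5(Z_n,Y)/\eps_n>0$.
\end{theo}

\begin{rem}
Let $X$ be symmetric $\alpha$-stable with $1<\alpha<2$, let $a_n=n^{1/\alpha}$ and let $G$ be constant. Since $\E|X_1|<\infty$, the assumption on $b_n$ holds with $\eps_n=n^{1/2-1/\alpha}$ and $b(x)=a_n\E[g(x,\I_1)S_{m+1}]$. Thus, under the moment condition on $V$, the limit of $n^{1/\alpha-1/2}d_0(Z_n,Y)$ is identified for every such $g$ and every $m$.
\end{rem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof1}

\subsection{Resampling and the Stein equation}

Sums over $i$ and $j$ are always restricted to $\{1,\dots,\lfloor nt\rfloor\}$. Let $X'$ be an independent copy of $X$; a prime marks quantities built from $X'$. Let $\G_l$ be generated by $(X,X')$ up to time $l/n$, with $\G_l$ trivial for $l\le0$. Let $\pi_i$ be the map that exchanges the increments of $X$ and $X'$ on $[\frac{i-1}n,\frac{i+m}n]$. It is a measure-preserving involution, and it fixes all $\G_{i-1}$-measurable variables. For a functional $F$ of $(X,X')$ we write
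\[
F^{[i]}:=F\circ\pi_i,\qquad \Delta_iF:=F-F^{[i]}.
\]
Set $\Lambda_l:=1+G(\I_l)+\sqrt n|\xi_l^c|$ and
\[
\vr_i^2:=\frac1n+\sum_{l\ge1,\,|l-i|\le m}(\omega_l^2+\omega_l'^2),\qquad
L_i:=\sum_{l\ge1,\,|l-i|\le m}(\Lambda_l+\Lambda_l^{[i]}),\qquad D_i^*:=\Lambda_i+\Lambda_i^{[i]}.
\]
These three variables are invariant under $\pi_i$ and independent of $\G_{i-m-1}$. Moreover, $\vr_i$ and $D_i^*$ are $\G_{i+m}$-measurable.

For $s\ge(i+m)/n$ we have $\Delta_iX_s=J_i:=\sum_{l=i}^{i+m}(\xi_l-\xi_l')$. The truncated version of $J_i$ is $\zeta_i:=\sum_{l=i}^{i+m}(\tau(\xi_l)-\tau(\xi'_l))$. For every $F\in C_b^{1,1}$,
\begin{equation}\label{eq:taylor}
|\zeta_i|+1\wedge\sup_s|\Delta_iX_s|\le C\vr_i,\qquad |F(x)-F(x-J_i)-\nabla F(x)\cdot\zeta_i|\le C\|F\|_{1,1}\vr_i^2 .
\end{equation}
The second inequality is Taylor's formula if all increments involved have norm at most one. Otherwise $\vr_i\geq1$, and it follows from boundedness.

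Let $w_i:=(\xi_l,\xi_l^c)_{i\le l\le i+m}$. A \emph{kernel} is a measurable function $k(x,w)$, possibly depending on $n$, such that $\E k(x,w_1)=0$ for all $x$ and $\|k(\cdot,w_i)\|_{0,1}\le C\Lambda_i$. It is \emph{smooth} if also $\|k(\cdot,w_i)\|_{1,1}\le C\Lambda_i$. The partial $x$-derivatives of a smooth kernel are kernels, by dominated convergence. We write
\[
k_i:=k(S_{i-1},w_i),\qquad \nabla k_i:=(\nabla_xk)(S_{i-1},w_i),\qquad Z(k):=n^{-1/2}\sum_ik_i .
\]
Two smooth kernels are of particular interest:
\[
f(x,w_i):=g(x,\I_i)-\E g(x,\I_1),\qquad \lambda(x,w_i):=\sqrt n\,\theta(x)\cdot\xi_i^c .
\]
We have $Z_n=Z(f)$, and $B_n:=Z(\lambda)$ is a Riemann sum for $B$.

We call a family $(\eta_i)$ of random variables, depending on $n$, \emph{tame} if
\[
\sup_{n}\max_{i\le nt}\,n\,\E[\vr_i^2|\eta_i|^p]<\infty\qquad\text{for all }p\ge1.
\]
Since $n\vr_i^2\ge1$, a tame family is $\cO(1)$.

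\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item[(i)] We have $\E\omega_1^2\le C/n$, and $(L_i)$ is tame. Sums and products of tame families are tame. If $(\eta_i)$ is tame, then so is $(\eta_i^{[i]})$, and $\sum_i\vr_i^2|\eta_i|=\cO(1)$.
\item[(ii)] If $\eta_i$ is $\G_{i+2m}$-measurable and $\E[\eta_i|\G_{i-m-1}]=0$, then for $p\ge2$
\[
\Big\|\sum_i\eta_i\Big\|_p\le C_p\Big\|\Big(\sum_i\eta_i^2\Big)^{1/2}\Big\|_p\le C_p\Big(\sum_i\|\eta_i\|_p^2\Big)^{1/2}.
\]
\item[(iii)] For every kernel $k$, we have $Z(k)=\cO(1)$ and the family $(\Delta_iZ(k)/\vr_i)$ is tame. Moreover, $|\Delta_iU|+|\Delta_iV|+|\Delta_i\sqrt V|\le C\vr_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Section \ref{sec:tech}.
\end{proof}

Suppose that $F\geq0$ is bounded in $L^p$ for some $p>1$, uniformly in $n$, and that $(\eta_i)$ is tame. Part (i) and H\"older's inequality give
\begin{equation}\label{eq:holder}
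\sum_i\E\big[(F+F^{[i]})\vr_i^2|\eta_i|\big]=\E\Big[F\sum_i\vr_i^2\big(|\eta_i|+|\eta_i^{[i]}|\big)\Big]\le C.
\end{equation}

For $\psi\in\cH_\nu$ we use the semigroup solution of the Stein equation (see \cite{NP}), with the mean $\mu$ and the variance $v$ as parameters:
\begin{equation}\label{eq:h}
h(x,\mu,v):=-\int_0^1(\psi*\varphi_{(1-s^2)v})'\big(\mu+s(x-\mu)\big)\,ds .
\end{equation}
It satisfies
\begin{equation}\label{eq:stein}
v\,\partial_xh-(x-\mu)h=\psi(x)-\E\psi(\mu+\sqrt vN).
\end{equation}
When $\psi=\one_{(-\infty,z]}$, this equation defines $\partial_xh$ at $x=z$. When $\nu=3$ we allow $v=0$, with $\psi*\varphi_0:=\psi$ and $0^0:=1$.

\begin{lemma}\label{lem:stein}
Let $\psi\in\cH_\nu$ and $v\le t\|\fv\|_\infty$.
\begin{enumerate}
\item[(i)] The function $h$, its first derivatives in $(x,\mu,v)$, and the second derivatives of $(\mu,\sigma)\mapsto h(x,\mu,\sigma^2)$ at $\sigma=\sqrt v$ are bounded by $Cv^{(\nu-3)/2}$.
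\item[(ii)] If $\nu\in\{1,3\}$, then $|\partial_xh(y,\mu,v)-\partial_xh(x,\mu,v)|\le Cv^{(\nu-3)/2}|y-x|$.
\item[(iii)] If $\nu=0$, then $|\partial_xh|\le v^{-1}$ and
\[
|\partial_xh(y,\mu,v)-\partial_xh(x,\mu,v)|\le\big(v^{-3/2}+v^{-2}|x-\mu|\big)|y-x|+v^{-1}|\psi(y)-\psi(x)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Section \ref{sec:tech}.
\end{proof}

\subsection{Analysis of the covariance terms}

Let $e$ be a kernel. Let $\gamma_i$ be uniformly bounded, $\G_{i-m-1}$-measurable functionals of $X$. Put
\[
D_i:=\gamma_i\Delta_ie_i,\qquad T(F):=\frac1{2\sqrt n}\sum_iD_i\,\Delta_iF .
\]
Then $|D_i|\le CD_i^*\le CL_i$ and $D_i^{[i]}=-D_i$. Since $e_i^{[i]}=e(S_{i-1},w_i')$, we also have $\E[D_i|X]=\gamma_ie_i$. Hence, for every functional $F$ of $X$ that lies in some $L^p$ with $p>1$,
\begin{equation}\label{eq:ibp}
\E\Big[F\,\frac1{\sqrt n}\sum_i\gamma_ie_i\Big]=\frac1{\sqrt n}\sum_i\E[D_iF]=\E[T(F)].
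\end{equation}
To describe $T$ we introduce
\begin{gather*}
c_{e,k}(x):=\sum_{l=1}^{2m+1}\E[e(x,w_{m+1})k(x,w_l)],\qquad
b_e(x):=\sqrt n\sum_{l=1}^{m+1}\E[e(x,w_1)\tau(\xi_l)],\\
\Theta_j:=\frac1n\sum_{i<j-m}\gamma_ib_e(S_{i-1}).
\end{gather*}

\begin{prop}\label{prop:T}
For every smooth kernel $k$,
\begin{align}
T(Z(k))&=\frac1n\sum_i\gamma_ic_{e,k}(S_{i-1})+\frac1{\sqrt n}\sum_j\Theta_j\cdot\nabla k_j+\cO(n^{-1/2}),\label{eq:TZ}\\
T(V)&=\int_0^t\Theta_{\lceil ns\rceil}\cdot\nabla\fv(X_s)\,ds+\cO(n^{-1/2}).\label{eq:TV}
\end{align}
The terms containing $\Theta$ are $\cO(\|b_e\|_\infty)$, and $T(U)=\cO(\|b_e\|_\infty+n^{-1/2})$. Furthermore,
\begin{equation}\label{eq:Tstar}
\frac1{\sqrt n}\sum_iD_i^*\,\Delta_iZ(k)=\cO(n^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: partial sums.} The variable $D_i\zeta_i$ is $\G_{i+m}$-measurable and bounded by $C\vr_iL_i$. Its conditional expectation is
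\[
\E[D_i\zeta_i|\G_{i-1}]=2n^{-1/2}\gamma_ib_e(S_{i-1}),
\]
which is at most $C\E[\vr_iL_i]\le Cn^{-1/2}$ in norm. We apply Lemma \ref{lem:mom}(ii) to the centred variables, whose squares sum to at most $C\sum_i\vr_i^2L_i^2=\cO(1)$. This gives, for every integer $j$,
\begin{equation}\label{eq:Q}
\frac12\sum_{i<j-m}D_i\zeta_i=\sqrt n\,\Theta_j+Q_j,\qquad Q_j=\cO(1),
\end{equation}
where $\Theta_j$ and $Q_j$ are $\G_{j-1}$-measurable.

\textit{Step 2: neighbouring indices.} Since $\Delta_ik_j=0$ for $j<i-m$, we can write
\[
T(Z(k))=\frac1{2n}\sum_iA_i+\frac1{2n}\sum_j\sum_{i<j-m}D_i\Delta_ik_j,\qquad A_i:=D_i\sum_{|j-i|\le m}\Delta_ik_j .
\]
The variable $A_i$ is $\G_{i+2m}$-measurable and $|A_i|\le CL_i^2$. By Lemma \ref{lem:mom}(ii), replacing each $A_i$ by $\E[A_i|\G_{i-m-1}]$ changes the first sum by $\cO(n^{-1/2})$.

Let $m<i\le\lfloor nt\rfloor-m$; the other indices contribute $\cO(n^{-1})$. In $A_i$, replace the first argument of every kernel by $x=S_{i-m-1}$. The error is at most $C\vr_iL_i^2$. This bound is independent of $\G_{i-m-1}$ and has expectation at most $Cn^{-1/2}$. For deterministic $x$, invariance under $\pi_i$ and the independence of $w_i'$ and $X$ give
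\[
\E\big[(e(x,w_i)-e(x,w_i'))(k(x,w_j)-k(x,w_j^{[i]}))\big]=2\,\E[e(x,w_i)k(x,w_j)].
\]
Therefore $\E[A_i|\G_{i-m-1}]=2\gamma_ic_{e,k}(S_{i-m-1})+\cO(n^{-1/2})$. Finally, $\|c_{e,k}\|_{0,1}\le C$, so replacing $S_{i-m-1}$ by $S_{i-1}$ costs at most
\begin{equation}\label{eq:riemann}
\frac Cn\sum_i\vr_i\le\frac C{\sqrt n}\sum_i\vr_i^2=\cO(n^{-1/2}).
\end{equation}
We have obtained the first term of \eqref{eq:TZ}.

\textit{Step 3: distant indices.} For $j>i+m$ we have $k_j^{[i]}=k(S_{j-1}-J_i,w_j)$. By \eqref{eq:taylor},
\[
\Delta_ik_j=\nabla k_j\cdot\zeta_i+E_{ij},\qquad |E_{ij}|\le C\Lambda_j\vr_i^2 .
\]
Both $\nabla k_j$ and $E_{ij}$ are centred given $\G_{j-1}$, because $w_j$ is independent of $\G_{j-1}$. By \eqref{eq:Q},
\[
\frac1{2n}\sum_j\sum_{i<j-m}D_i\Delta_ik_j=\frac1{\sqrt n}\sum_j\Theta_j\cdot\nabla k_j+\frac1n\sum_j\Big(\nabla k_j\cdot Q_j+\frac12\sum_{i<j-m}D_iE_{ij}\Big).
\]
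The last bracket is $\G_{j+m}$-measurable and centred given $\G_{j-1}$. It is bounded by $C\Lambda_j(|Q_j|+\sum_i\vr_i^2L_i)=\cO(1)$. Hence Lemma \ref{lem:mom}(ii) proves \eqref{eq:TZ}. Since $|\Theta_j|\le C\|b_e\|_\infty$, the same lemma shows that $n^{-1/2}\sum_j\Theta_j\cdot\nabla k_j=\cO(\|b_e\|_\infty)$.

For \eqref{eq:Tstar}, repeat Steps 1--3 with $D_i^*$ in place of $D_i$. Now $\pi_i$ changes the signs of $D_i^*\zeta_i$ and of $A_i$. Their conditional expectations given $\G_{i-1}$ therefore vanish, and only the error terms remain.

\textit{Step 4: the variables $V$ and $U$.} The resampled interval has length $(m+1)/n\le C\vr_i^2$. So \eqref{eq:taylor} gives
\[
\Big|\Delta_iV-\zeta_i\cdot\int_0^t\one_{\{i<\lceil ns\rceil-m\}}\nabla\fv(X_s)\,ds\Big|\le C\vr_i^2 .
\]
Multiply by $D_i/(2\sqrt n)$ and sum over $i$. Then \eqref{eq:Q} and Lemma \ref{lem:mom}(i) yield \eqref{eq:TV}. Similarly, if no $t_a$ lies in $(\frac{i-1}n,\frac{i+m}n)$, then
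\[
\Big|\Delta_iU-\zeta_i\cdot\sum_{a=1}^M\one_{\{i\le nt_a-m\}}\nabla_au(X_{t_1},\dots,X_{t_M})\Big|\le C\vr_i^2,
\]
where $\nabla_a$ is the gradient in the $a$-th argument. For the at most $M(m+1)$ other indices, the left-hand side is bounded by $C$. Another application of \eqref{eq:Q} gives the bound for $T(U)$.
\end{proof}

\subsection{The main decomposition}

From now on in this section, $e=f-\lambda$ and $\gamma_i=1$, so that $Z(e)=Z_n-B_n$. Put
\[
\Xi:=(U,B_n,V),\qquad H(x,(u,\mu,v)):=u\,h(x,\mu,v),\qquad K:=V^{(\nu-3)/2}.
\]
By assumption, $K\in L^p$ for some $p>1$. By \eqref{eq:stein} and \eqref{eq:ibp},
\[
\E\big[U\big(\psi(Z_n)-\psi(B_n+\sqrt VN)\big)\big]=\E[V\partial_xH(Z_n,\Xi)]-\E[T(H(Z_n,\Xi))].
\]
The last term contains the differences $H(Z_n,\Xi)-H(Z_n^{[i]},\Xi^{[i]})$, in which we add and subtract $H(Z_n^{[i]},\Xi)$. Applying $\pi_i$ shows that
\[
\E\big[D_i\big(H(Z_n^{[i]},\Xi)-H(Z_n^{[i]},\Xi^{[i]})\big)\big]=\E\big[D_i\big(H(Z_n,\Xi)-H(Z_n,\Xi^{[i]})\big)\big].
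\]
Thanks to this identity, both differences can be expanded at the point $(Z_n,\Xi)$, and no mixed derivative in $x$ and $\Xi$ is needed. With all derivatives of $H$ evaluated at that point, we obtain
\begin{multline}\label{eq:dec}
\E\big[U\big(\psi(Z_n)-\psi(B_n+\sqrt VN)\big)\big]\\
=\E\big[(V-T(Z_n))\partial_xH-T(U)\partial_uH-T(B_n)\partial_\mu H-T(V)\partial_vH\big]-R_{1,n}-R_{2,n},
\end{multline}
where
\begin{align*}
R_{1,n}&:=\frac1{2\sqrt n}\sum_i\E\Big[D_iU\int_{Z_n^{[i]}}^{Z_n}\big(\partial_xh(y,B_n,V)-\partial_xh(Z_n,B_n,V)\big)dy\Big],\\
R_{2,n}&:=\frac1{2\sqrt n}\sum_i\E\big[D_i\big(H(Z_n,\Xi)-H(Z_n,\Xi^{[i]})-\nabla_\Xi H(Z_n,\Xi)\cdot\Delta_i\Xi\big)\big].
\end{align*}

\subsection{Treatment of the remainders}

We show that, uniformly over $\psi\in\cH_\nu$,
\begin{equation}\label{eq:R}
|R_{1,n}|+|R_{2,n}|\le Cn^{-1/2}.
\end{equation}

For $R_{2,n}$ we apply Taylor's formula in the coordinates $(u,\mu,\sigma)$, where $\sigma=\sqrt v$. By Lemma \ref{lem:stein}(i), the second derivatives are bounded by $C(K+K^{[i]})$ on the relevant segment. The first-order term in $\sigma$ is
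\[
\partial_vH\cdot2\sqrt V\,\Delta_i\sqrt V=\partial_vH\cdot\big(\Delta_iV+(\Delta_i\sqrt V)^2\big).
\]
Consequently,
\[
|R_{2,n}|\le\frac C{\sqrt n}\sum_i\E\big[L_i(K+K^{[i]})\big((\Delta_iU)^2+(\Delta_iB_n)^2+(\Delta_i\sqrt V)^2\big)\big].
\]
This is at most $Cn^{-1/2}$, by Lemma \ref{lem:mom}(iii) and \eqref{eq:holder}.

If $\nu\in\{1,3\}$, Lemma \ref{lem:stein}(ii) gives $|R_{1,n}|\le Cn^{-1/2}\sum_i\E[L_iK(\Delta_iZ_n)^2]$, and we conclude in the same way.

Now let $\nu=0$. Since $\psi$ is nonincreasing, Lemma \ref{lem:stein}(iii) gives
\[
|R_{1,n}|\le\frac C{\sqrt n}\sum_i\E\big[L_iF(\Delta_iZ_n)^2\big]+\frac C{\sqrt n}\sum_i\E\big[D_i^*V^{-1}\Delta_iZ_n\big(\psi(Z_n^{[i]})-\psi(Z_n)\big)\big],
\]
where $F:=V^{-3/2}+V^{-2}|Z_n-B_n|$. Because $q>2$ and $Z_n-B_n=\cO(1)$, the variable $F$ is bounded in some $L^p$ with $p>1$. So \eqref{eq:holder} handles the first sum.

In the second sum we follow the device of \cite{SZ,Zh} and apply $\pi_i$ to the term containing $\psi(Z_n^{[i]})$. The $i$-th expectation becomes
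\[
-2\,\E\big[V^{-1}\psi(Z_n)D_i^*\Delta_iZ_n\big]+\E\big[\Delta_i(V^{-1})\,\psi(Z_n)D_i^*\Delta_iZ_n\big].
\]
After summation and division by $\sqrt n$, the first term contributes at most $Cn^{-1/2}$, by \eqref{eq:Tstar}. So does the second, by \eqref{eq:holder} and the inequality $|\Delta_i(V^{-1})|\le2(K+K^{[i]})|\Delta_i\sqrt V|$. This proves \eqref{eq:R}.

\subsection{Conclusion}

Direct computation gives
\[
c_{e,f}=\fg_n-\theta\cdot b_n^c,\qquad c_{e,\lambda}=\theta\cdot b_n^c-\theta^\top\Sigma\theta,\qquad b_e=b_n-n\,\E[\tau(\xi_1)\,\theta\cdot\xi_1^c].
\]
In particular, $\|c_{e,f}-\fv\|_\infty+\|c_{e,\lambda}\|_\infty\le\beta_n+2\rho_n$.

To bound $b_e$, let $\bar\xi:=\xi_1-\xi_1^c$, which is independent of $\xi_1^c$. We have
\[
|\tau(\xi_1)-\tau(\bar\xi)-\xi_1^c|\le(2+|\xi_1^c|)\big(\one_{\{|\bar\xi|>1/2\}}+\one_{\{|\xi_1^c|>1/2\}}\big).
\]
Also $\P(|\bar\xi|>1/2)\le C/n$, by Lemma \ref{lem:mom}(i) applied to $X-X^c$. Hence $n\,\E[\tau(\xi_1)\,\theta\cdot\xi_1^c]$ differs from $\Sigma\theta$ by at most $Cn^{-1/2}$, and $\|b_e\|_\infty\le\rho_n+Cn^{-1/2}$.

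As in \eqref{eq:riemann}, $n^{-1}\sum_i\fv(S_{i-1})=V+\cO(n^{-1/2})$. Proposition \ref{prop:T} therefore shows that $V-T(Z_n)$, $T(U)$, $T(B_n)$ and $T(V)$ are all $\cO(r_n)$. The derivatives of $H$ in \eqref{eq:dec} are bounded by $CK$. By H\"older's inequality and \eqref{eq:R}, the left-hand side of \eqref{eq:dec} is at most $Cr_n$ in absolute value.

It remains to replace $B_n$ by $B$. The It\^o isometry and $\E\omega_1^2\le C/n$ give $\|B-B_n\|_2\le Cn^{-1/2}$. The map $\mu\mapsto\E\psi(\mu+\sqrt vN)$ is Lipschitz, with constant $v^{-1/2}$ if $\nu=0$ and constant one otherwise. By the Cauchy--Schwarz inequality, the replacement costs at most $Cn^{-1/2}$. This proves \eqref{eq:main}. \qed

\section{Proofs of Theorems \ref{th:exact} and \ref{th:stable}}\label{sec:proof2}

\subsection{Proof of Theorem \ref{th:exact}}

Here $B_n=0$, $\fv=\fg$ and $r_n\le C\eps_n$. The function $b$ is bounded and continuous, being a uniform limit of such functions. Write $h_z(x,v)$ for $h(x,0,v)$ with $\psi=\one_{(-\infty,z]}$, and put
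\[
\hat\Theta_j:=\frac1{n\eps_n}\sum_{i<j-m}b_n(S_{i-1}),\qquad \Pi_n:=\frac1{\sqrt n}\sum_j\hat\Theta_j\cdot\nabla f_j .
\]
The $\hat\Theta_j$ are uniformly bounded, so $\Pi_n=\cO(1)$. Since the paths of $X$ are c\`adl\`ag, $\hat\Theta_{\lceil ns\rceil}\to\int_0^sb(X_r)dr$ for every $s\le t$. Combining \eqref{eq:dec} for $U=1$ with \eqref{eq:TZ}, \eqref{eq:TV} and \eqref{eq:R}, we get, uniformly in $z$,
\begin{equation}\label{eq:first}
\frac{\P(Z_n\le z)-\P(Y\le z)}{\eps_n}=-\E\big[\Pi_n\,\partial_xh_z(Z_n,V)+\Gamma\,\partial_vh_z(Z_n,V)\big]+o(1).
\end{equation}

\textit{Step 1: a second integration by parts.} We claim that, for $\phi\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:second}
\E[\Pi_n\phi(Z_n,V)]-\tfrac12\E[\Gamma\,\partial_x\phi(Z_n,V)]\to0 .
\end{equation}
For $1\le a\le d$, let $T_a$ be the operator $T$ built from the kernel $e=\partial f/\partial x_a$ and the weights $\gamma_i=\hat\Theta_i^{(a)}$. By \eqref{eq:ibp}, Taylor's formula and Lemma \ref{lem:mom},
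\[
\E[\Pi_n\phi(Z_n,V)]=\sum_{a=1}^d\E\big[T_a(Z_n)\partial_x\phi(Z_n,V)+T_a(V)\partial_v\phi(Z_n,V)\big]+O(n^{-1/2}).
\]
For this kernel, $b_e=\partial b_n/\partial x_a$ and, by stationarity, $c_{e,f}=\frac12\partial\fg_n/\partial x_a$.

The sequences $b_n$ and $\fg_n-\fg$ tend to zero uniformly. They are also bounded in $C_b^{1,1}$; for $b_n$ this follows from $\sqrt n\,\E[\Lambda_1\omega_l]\le C$. Landau's inequality $\|\nabla F\|_\infty^2\le C\|F\|_\infty\mathrm{Lip}(\nabla F)$ shows that their gradients tend to zero uniformly. By Proposition \ref{prop:T}, $T_a(V)\to0$ in $L^1$ and
\[
\sum_{a=1}^dT_a(Z_n)=\frac1{2n}\sum_i\hat\Theta_i\cdot\nabla\fg(S_{i-1})+o_{L^1}(1)\longrightarrow\frac\Gamma2\quad\text{in }L^1 .
\]
This proves \eqref{eq:second}.

\textit{Step 2: passage to the limit.} Since $|\varphi_v''|\le Cv^{-3/2}$, the function $\Psi$ is continuous on $[-\infty,\infty]$, with $\Psi(\pm\infty)=0$. It therefore suffices to show that, along any subsequence and for any $z_n\to z\in[-\infty,\infty]$, the right-hand side of \eqref{eq:first} at $z_n$ converges to $\Psi(z)$ along a further subsequence.

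By Theorem \ref{th:main}, $Z_n\to Y$ stably. By tightness, we may assume that $(Z_n,V,\Gamma,\Pi_n)$ converges in law to a vector $(Y,V,\Gamma,\Pi)$, where $\Pi$ has all moments. Given $(V,\Gamma)$, the variable $Y$ is centred Gaussian with variance $V$. So \eqref{eq:second} and Gaussian integration by parts give
\begin{equation}\label{eq:Pi}
\E[\Pi\,\phi(Y,V)]=\tfrac12\E[\Gamma\,\partial_x\phi(Y,V)]=\E\Big[\Gamma\frac Y{2V}\phi(Y,V)\Big],\qquad\phi\in C_c^\infty(\R^2).
\end{equation}
The two outer expressions are integrals of $\phi$ against finite signed measures, which must coincide. Since $\E[|\Pi|V^{-1}]$ and $\E[|Y|V^{-2}]$ are finite, their equality extends to all measurable $\phi$ with $|\phi(x,v)|\le v^{-1}$.

We have the explicit formula
\begin{equation}\label{eq:explicit}
h_z(x,v)=\sqrt{2\pi/v}\;e^{x^2/(2v)}\,\Phi\Big(\frac{x\wedge z}{\sqrt v}\Big)\Big(1-\Phi\Big(\frac{x\vee z}{\sqrt v}\Big)\Big).
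\end{equation}
It shows that $\partial_xh_z$ and $\partial_vh_z$ are jointly continuous in $(z,x,v)$ on $\{x\ne z,\ v>0\}$, including at $z=\pm\infty$, where they vanish. Both are bounded by $Cv^{-3/2}$, which gives uniform integrability, and $\P(Y=z)=0$. By the continuous mapping theorem and \eqref{eq:Pi}, the right-hand side of \eqref{eq:first} at $z_n$ converges to
\[
-\E\Big[\Gamma\Big(\frac Y{2V}\partial_xh_z(Y,V)+\partial_vh_z(Y,V)\Big)\Big]
=-\E\Big[\Gamma\,\frac d{dv}\E h_z(\sqrt vN,v)\Big|_{v=V}\Big].
\]
For $z=\pm\infty$ this is zero. For finite $z$, formula \eqref{eq:h} reads $h_z(x,v)=\int_0^1\varphi_{(1-s^2)v}(z-sx)\,ds$, so that $\E h_z(\sqrt vN,v)=\varphi_v(z)$. Since $\partial_v\varphi_v=\frac12\varphi_v''$, the limit equals $\Psi(z)$. This proves \eqref{eq:edge}.

Finally, if $\Psi\not\equiv0$, then $\Psi$ is not constant. We can thus choose $\psi\in C_c^\infty(\R)$ with $\int\psi'\Psi\ne0$ and $\|\psi^{(l)}\|_\infty\le1$ for $0\le l\le5$. Integrating \eqref{eq:edge} against $\psi'$ gives $\eps_n^{-1}(\E\psi(Z_n)-\E\psi(Y))\to-\int\psi'\Psi\neq0$. \qed

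\subsection{Proof of Theorem \ref{th:stable}}

Part 1 follows from Corollary \ref{cor}, because symmetric stable processes satisfy \eqref{eq:tail}.

In part 2 we have $\Sigma=\mathrm{id}$, $b_n^c=\theta$ and
\[
\|b_n-\theta\|_\infty\le C\sqrt n\,\big\|\xi_1\one_{\{|\xi_1|>1\}}\big\|_2\le Cn^{-1/2}.
\]
The function $\fv=\fg-|\theta|^2$ equals $c_{e,e}$ for $e=f-\lambda$. It is therefore a long-run variance, and so nonnegative. The claim follows from Theorem \ref{th:main} and Remark \ref{rem:V}.

For part 3 it suffices to consider $d_0$ and $d_5$. First let $1\le\alpha<2$ and take
\[
g(x,y)=\chi(x)\tanh y,\qquad \chi(x):=2+\tanh x .
\]
Then $\fg=\chi^2\,\E\tanh^2(X_1)$ is bounded away from zero and has a positive derivative. Moreover, $b_n=\eps_n\chi$ with
\[
\eps_n=n^{1/2-1/\alpha}\,\E\big[X_1\tanh(X_1)\one_{\{|X_1|\le n^{1/\alpha}\}}\big].
\]
The expectation has a positive finite limit if $\alpha>1$, and is of exact order $\log n$ if $\alpha=1$. Hence $\eps_n$ is of exact order $s_n(\alpha)$. Here $\Gamma>0$, so $\Psi(0)=(8\pi)^{-1/2}\E[\Gamma V^{-3/2}]>0$. Theorem \ref{th:exact} gives the lower bounds.

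For the rate $n^{-1/2}$, let $\alpha\in(0,2]$ and $g(x,y)=\one_{\{|y|\le y_0\}}$, where $\P(|X_1|\le y_0)=1/4$. Then $Z_n$ is a centred and rescaled binomial variable, and $Y$ is centred Gaussian. The largest atom of $Z_n$ is of order $n^{-1/2}$, which bounds $d_0$ from below. The summands have variance $\kappa_2=3/16$ and third cumulant $\kappa_3=3/32$. Expanding the characteristic function at $1$ gives
\[
\E\sin Z_n-\E\sin Y=-\frac{t\kappa_3}{6\sqrt n}\,e^{-t\kappa_2/2}+O(n^{-1}),
\]
which bounds $d_5$ from below. \qed

\section{Technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:mom}}

(i) A jump of norm larger than one occurs in $[0,1/n]$ with probability at most $C/n$. Without these jumps, $X$ is a drift plus a square-integrable L\'evy martingale. Doob's inequality thus gives $\E\omega_1^2\le C/n$. By independence and $\omega_l\le1$,
\[
\E\exp\Big(\sum_{l\le nt+m}\omega_l^2\Big)\le(1+C/n)^{nt+m}\le C.
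\]
Hence $A:=\sum_i\vr_i^2=\cO(1)$.

The measures $n\vr_i^2\,d\P$ have uniformly bounded mass and are invariant under $\pi_i$. The closure properties of tame families follow from this and from H\"older's inequality.

To see that $(L_i)$ is tame, it suffices to bound $\E[\Lambda_j^p(1+n\omega_l^2+n\omega_l'^2)]$ for all $j,l\ge1$. For the term $G(\I_j)$ in $\Lambda_j$, this follows from $\mathbf G$ and independence. For the term $\sqrt n|\xi_j^c|$, bound $\omega_l$ by the sum of the analogous quantities for $X^c$ and $X-X^c$. Then use Brownian scaling for the first and independence for the second.

If $(\eta_i)$ is tame, the Jensen and Cauchy--Schwarz inequalities give
\[
\E\Big(\sum_i\vr_i^2|\eta_i|\Big)^p\le\E\Big[A^{p-1/2}\Big(\sum_i\vr_i^2|\eta_i|^{2p}\Big)^{1/2}\Big]\le\big(\E A^{2p-1}\big)^{1/2}\Big(\sum_i\E[\vr_i^2|\eta_i|^{2p}]\Big)^{1/2}\le C_p .
\]

(ii) On each residue class of $i$ modulo $3m+1$, the $\eta_i$ are martingale differences. Apply Burkholder's inequality to each class, and then Minkowski's inequality.

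(iii) The bound $Z(k)=\cO(1)$ follows from (ii). In $\Delta_iZ(k)=n^{-1/2}\sum_j\Delta_ik_j$, the indices $j\le i+m$ contribute at most $Cn^{-1/2}L_i\le C\vr_iL_i$. For $j>i+m$, the variable $\Delta_ik_j$ is centred given $\G_{j-1}$ and bounded by $C\vr_i\Lambda_j$. Moreover, $\vr_i$ is $\G_{j-1}$-measurable, and these $\Lambda_j$ are independent of $\vr_i$. Applying (ii) to the variables $\vr_i^{2/p-1}\Delta_ik_j$, we obtain for $p\ge2$
\[
n\,\E\Big[\vr_i^2\Big|\frac1{\vr_i\sqrt n}\sum_{j>i+m}\Delta_ik_j\Big|^p\Big]\le C_p\,n\,\E[\vr_i^2]\;\E\Big(\frac1n\sum_{j>i+m}\Lambda_j^2\Big)^{p/2}\le C_p .
\]
So $(\Delta_iZ(k)/\vr_i)$ is tame.

The bounds for $\Delta_iU$ and $\Delta_iV$ follow from \eqref{eq:taylor}. Next, $0\le\fv(x+y)\le\fv(x)+\nabla\fv(x)\cdot y+C|y|^2$ for all $x$ and $y$. Minimising over $y$ gives Glaeser's classical inequality $|\nabla\fv|^2\le C\fv$, so $\sqrt\fv$ is bounded and Lipschitz. By the triangle inequality in $L^2([0,t])$,
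\[
|\Delta_i\sqrt V|\le\Big(\int_0^t\big|\Delta_i\sqrt{\fv(X_s)}\big|^2ds\Big)^{1/2}\le C\vr_i .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:stein}}

For $\nu=3$, write
\[
h(x,\mu,\sigma^2)=-\int_0^1\E\psi'\big(\mu+s(x-\mu)+\sigma\sqrt{1-s^2}\,N\big)\,ds .
\]
This function is bounded and has bounded continuous derivatives of orders one and two in $(x,\mu,\sigma)$. By the heat equation, $\partial_vh$ is the integral of $-\frac12(1-s^2)\E\psi'''$ at the same argument, and is thus bounded. This proves (i) and (ii).

For $\nu\in\{0,1\}$, the heat equation gives
\[
\partial_\mu^j\partial_v^lh=-\int_0^1(1-s)^j\Big(\frac{1-s^2}2\Big)^l(\psi*\varphi_{(1-s^2)v})^{(1+j+2l)}\big(\mu+s(x-\mu)\big)\,ds .
\]
We have $\|(\psi*\varphi_a)^{(r)}\|_\infty\le C_ra^{(\nu-r)/2}$ for $r\ge1$. So the integrand is bounded by a constant times $v^{(\nu-1-j-2l)/2}(1-s)^{(\nu+j-1)/2}$, which is integrable in $s$. Hence
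\[
|\partial_\mu^j\partial_v^lh|\le Cv^{(\nu-1-j-2l)/2},\qquad j+l\le2 .
\]
Since $\partial_\sigma=2\sigma\partial_v$ and $\partial_\sigma^2=2\partial_v+4v\partial_v^2$, and since $v$ is bounded, this proves (i) except for $\partial_xh$.

For the $x$-derivatives, note that $h(x,\mu,\sigma^2)=\sigma^{-1}F((x-\mu)/\sigma)$, where $F$ is the bounded solution of the standard Stein equation for the test function $\psi(\mu+\sigma\,\cdot)$. We use the classical bounds of \cite[Lemmas 2.3 and 2.4]{CGS}. For a Lipschitz test function with constant $\sigma$, they state that $\|F'\|_\infty\le\sigma$ and $\|F''\|_\infty\le2\sigma$. This completes (i) and (ii) for $\nu=1$.

For the indicator of a half-line, $F$ is the function in \eqref{eq:explicit} with $v=1$, and $\|F\|_\infty\le1$, $\|F'\|_\infty\le1$. Thus $|h|\le v^{-1/2}$ and $|\partial_xh|\le v^{-1}$, which completes (i). Finally, omitting the arguments $\mu$ and $v$, equation \eqref{eq:stein} gives
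\[
v\big(\partial_xh(y)-\partial_xh(x)\big)=(y-x)h(y)+(x-\mu)\big(h(y)-h(x)\big)+\psi(y)-\psi(x),
\]
and (iii) follows. \qed

\end{document}
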